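# Pure cubic points on plane cubics of $j$-invariant zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a plane cubic over $\mathbb Q$ with Jacobian $y^2=x^3+k$ has points over infinitely many pure cubic fields, provided that it has a $3$-adic point and $k$ avoids a thin set. The proof finds rational points on a K3 surface, a twisted quotient of the square of the curve, and relies on the recently announced Selmer converse theorem. As an application we give a family of K3 surfaces in which every rational fibre has a rational point, although there is no pseudo-section even over $\mathbb C$.

## 1 Introduction

A smooth plane cubic $C$ over $\mathbb Q$ need not have a rational point, but every rational line meets it in a point of degree at most $3$. It is much harder to say which cubic fields occur. Prescribing the discriminant of the field up to squares amounts to finding rational points on a double cover of the dual plane, and this cover is birational to a K3 surface. Discriminant $1$ gives the cyclic fields and discriminant $-3$ gives the pure fields $\mathbb Q(\sqrt[3]m)$. Over a ground field containing $\sqrt{-3}$ the two problems coincide.

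When $C$ has a rational point, explicit constructions give new points over infinitely many pure cubic fields (see [Do], and compare [FKK]). For curves without rational points little is known. Van Luijk [vL] raised the question whether a locally soluble plane cubic over a number field can have no point over any cyclic cubic extension. He and Navone [Na] computed the Brauer group of the K3 surface for diagonal cubics. Navone deduced that over $\mathbb Q$ such points exist on these curves if Skorobogatov's conjecture holds, that is, if the Brauer–Manin obstruction is the only one on K3 surfaces.

In this paper we solve the problem of discriminant $-3$ for almost all curves with $j=0$. Call a line over a field $K$ *pure* if, in suitable coordinates over $K$ on the line, the equation of $C$ restricts to $as^3+bt^3$ with $ab\neq0$.

**Theorem 1.0.1.** *Let $C$ be a smooth plane cubic over $\mathbb Q$ with Jacobian $y^2=x^3+k$. Assume that neither $k$ nor $-3k$ is a square, and that $4k$ is not a cube. If $C$ has a point over $\mathbb Q_3$, or more generally a pure line over $\mathbb Q_3$, then it has pure lines over $\mathbb Q$, and they give points of $C$ over infinitely many pure cubic fields.*

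No local condition is imposed away from $3$. In particular the associated K3 surface $V$ satisfies the Hasse principle. We also show that $V(\mathbb Q)$ is Zariski dense when the Hessian of $C$ is irreducible over $\mathbb Q$, which is the only difficult case. For $k$ as in the theorem, it follows that every element of order $3$ in the Tate–Shafarevich group of $y^2=x^3+k$ is killed by infinitely many pure cubic fields. It also follows that, over any number field containing $\sqrt{-3}$, the curves of the theorem have points over cyclic cubic extensions.

Our method is that of Swinnerton-Dyer [SD]. The surface $V$ carries a pencil of plane cubics, and we look for a locally soluble member whose Jacobian has $3$-Selmer group of order $3$. We shrink the Selmer group one prime at a time, as in [MR]. The theorem of Heath-Brown and Moroz [HM] then supplies a member with just one further bad prime, at which all the relevant local cohomology vanishes.

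To conclude that this member has a point we use the Selmer converse theorem of [OA]. That source is a recent preprint, and both of our theorems depend on it. The statement we need, Theorem 3.1.1, is a case of the finiteness of Tate–Shafarevich groups. Colliot-Thélène and Skorobogatov [CS] have combined the same input with $2$-descent to prove the Hasse principle for other families of K3 surfaces.

Theorem 1.0.1 does not come from an algebraic identity, and this has a consequence of independent interest. By Hilbert's irreducibility theorem, a generically finite morphism to affine space that is surjective on rational points has a rational section. In higher relative dimension the substitute for a section is a *pseudo-section*: a subvariety that dominates the base and has rationally connected general fibre [GHMS]. Assuming the parity conjecture, Cassels and Schinzel [CaS] found a pencil of elliptic curves whose rational members all have positive rank, while the rank over $\mathbb Q(t)$ is zero. We obtain a projective example in which no such explanation exists even geometrically.

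**Theorem 1.0.2.** *There is a smooth projective family of K3 surfaces $\mathcal V\to U$, with $U$ a dense open subset of $\mathbb A^2_{\mathbb Q}$, such that $\mathcal V(\mathbb Q)\to U(\mathbb Q)$ is surjective and $\mathcal V_{\mathbb C}\to U_{\mathbb C}$ has no pseudo-section.*

Three questions are left open. We do not treat the excluded values of $k$. We do not find cyclic cubic points over $\mathbb Q$ itself, because on the surface of discriminant $1$ our pencil is not defined over $\mathbb Q$. Finally, [GHMS] asks about surjectivity over all finite extensions at once, whereas Theorem 1.0.2 concerns one field.

In Section 2 we describe the surface, its pencil and its local points. In Section 3 we carry out the descent and construct the family.

## 2 The surface of pure lines

In this section $K$ is a field of characteristic $0$ and $\omega\in\bar K$ is a primitive cube root of unity.

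### 2.1 The curvesLet $M$ be an étale cubic $K$-algebra with discriminant $\Delta$, trace $\operatorname{Tr}$ and norm $N$. Let $M_0$ be the plane of elements of trace zero. For $x\in M$ we write $x_1,x_2,x_3$ for its images in $\bar K$. For $\beta\in M^*$ we define the plane cubic
$$C_\beta\subset\mathbb P(M):\qquad \operatorname{Tr}(\beta x^3)=0 .$$
Up to isomorphism it depends only on the class of $\beta$ in $M^*/K^*M^{*3}$. Its Hessian is the triangle $x_1x_2x_3=0$, and each side of this triangle contains three flexes.

**Lemma 2.1.1.** *Every smooth plane cubic over $K$ with $j=0$ is projectively equivalent to $C_\alpha$ for some $M$ and some $\alpha\in M^*$.*

**Proof.** Over $\bar K$ the cubic form $F$ is a sum of cubes of three independent linear forms, whose product defines the Hessian. The Galois action on these three lines defines $M$. We can choose equations $x_1,x_2,x_3$ for the lines that are permuted in the same way, and these identify $K^3$ with $M$. The coefficients in $F=\sum\alpha_ix_i^3$ are unique, so they are the images of an element $\alpha\in M^*$. $\square$

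For $D\in K^*$, let $\mathbb F_3(D)$ be the Galois module of order $3$ given by the character of $K(\sqrt D)$. We set
$$W=\mathbb F_3(-3\Delta),\qquad W'=\mathbb F_3(\Delta)\cong\operatorname{Hom}(W,\mu_3).$$
Étale cubic algebras of discriminant $D$ correspond to elements of $H^1(K,\mathbb F_3(D))$ up to sign, and fields correspond to nonzero elements. Let $\pm\tau\in H^1(K,W')$ correspond to $M$.

**Lemma 2.1.2.** *The Jacobian of $C_\beta$ is*
$$E_\beta:\quad y^2=x^3-432\Delta^3N(\beta)^2 .$$
*It has an isogeny $\phi\colon E_\beta\to E'_\beta$ with kernel $W$, whose dual $\hat\phi$ has kernel $W'$. The class $\xi_\beta\in H^1(K,E_\beta[3])$ of the torsor of flexes of $C_\beta$ maps to $\pm\tau$ in $H^1(K,W')$.*

**Proof.** The Jacobian of a ternary cubic is $y^2=x^3+Ax+B$, where $A$ and $B$ are invariants of weights $4$ and $6$ (see [Fi]). For a diagonal form with coefficients $a,b,c$ they are $0$ and $-432(abc)^2$. Passing from the $x_i$ to coordinates over $K$ is a substitution of determinant $\sqrt\Delta$, which gives the equation of $E_\beta$. The origin and the two points with $x=0$ form a subgroup isomorphic to $W$. The Weil pairing then identifies $E_\beta[3]/W$ with $W'$.

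The automorphism $\operatorname{diag}(1,\omega,\omega^2)$ of $C_\beta$ has order $3$ and no fixed points, so it is translation by a point $P$ of order $3$. It commutes with $\operatorname{diag}(\omega,1,1)$, which has fixed points and hence induces an automorphism of $E_\beta$ of order $3$. So $P$ is fixed by the latter automorphism, that is, $P\in W$. The $W$-orbits of flexes are therefore the triples on the three sides of the Hessian, and the set of these orbits is $\operatorname{Spec}M$. $\square$

### 2.2 The K3 surface and its pencil

Let $C=C_\alpha$ and $F(x)=\operatorname{Tr}(\alpha x^3)$. Let $V^\circ$ be the variety of pairs $([x],[y])$ of distinct points of $\mathbb P(M)$ that satisfy
$$F(sx+ty)=F(x)s^3+F(y)t^3,\qquad F(x)F(y)\ne0 .$$
Thus $C$ has a pure line over $K$ if and only if $V^\circ(K)\neq\emptyset$.

**Proposition 2.2.1.** *The variety $V^\circ$ is a dense open subset of a K3 surface $V$.*

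**Proof.** A separable binary cubic is diagonalized by exactly one unordered pair of points, namely the zeros of its Hessian. The discriminant of the Hessian is $-3$ times that of the cubic. Hence $V^\circ$ is the part of the double plane $w^2=-3\operatorname{disc}(F|_\ell)$ that lies over the lines $\ell$ transversal to $C$. Let $V$ be the minimal resolution of this double plane.

Over $K(\omega)$ the double plane is isomorphic to $w^2=\operatorname{disc}(F|_\ell)$. This is the quotient, by cyclic permutation, of the surface of collinear triples on $C$, which is isomorphic to $C\times C$. Its minimal resolution is a K3 surface by [vL], Section 2. $\square$

Now consider
$$Z=\Big\{([\lambda],[u])\in\mathbb P(M_0)\times\mathbb P(M)\ :\ N(\lambda)\ne0,\ \operatorname{Tr}\Big(\frac{u^3}{\alpha\lambda}\Big)=0\Big\}.$$
The fibre of $Z$ above $[\lambda]$ is the smooth cubic $C_{1/(\alpha\lambda)}$. So $Z$ is a smooth, geometrically irreducible surface.

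**Proposition 2.2.2.** *There is a dense open subset $Z^\circ\subset Z$, omitting only finitely many points of each fibre, that is isomorphic to an open subset of $V^\circ$. The pure line associated to $([\lambda],[u])\in Z^\circ(K)$ meets $C$ in $\operatorname{Spec}K[t]/(t^3-N(\alpha)N(\lambda)^2)$.*

**Proof.** Put $\mu=u^3/(\alpha\lambda)$, which lies in $M_0$. Let $Z^\circ$ be the set where $u$ is invertible and $\lambda,\mu$ are linearly independent. Each of these two conditions removes nine points from a fibre.

Put $x=\lambda/u$ and $y=\mu/u$. Then $\alpha x^2y=\lambda$ and $\alpha xy^2=\mu$ have trace zero, so $F(sx+ty)$ has no mixed terms. We have $F(x)=\operatorname{Tr}(\lambda^2/\mu)$ and $F(y)=\operatorname{Tr}(\mu^2/\lambda)$. Substituting $\lambda_3=-\lambda_1-\lambda_2$ and $\mu_3=-\mu_1-\mu_2$ gives
$$N(\mu)F(x)=N(\lambda)F(y)=-(\lambda_1\mu_2-\lambda_2\mu_1)^2\neq0 .$$
Hence $([x],[y])\in V^\circ$. On the subset of $V^\circ$ where $x$ and $y$ are invertible, the formulas $\lambda=\alpha x^2y$ and $u=\alpha xy$ define an inverse map.

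Finally, $F(x)/F(y)=N(\lambda)/N(\mu)$. This equals $N(\alpha)N(\lambda)^2$ modulo cubes, because $\alpha\lambda\mu$ is a cube. $\square$

### 2.3 Local points

Note that $Z(K)\neq\emptyset$ as soon as there are invertible $\lambda,\mu\in M_0$ with $\alpha\lambda\mu\in K^*M^{*3}$. If $K$ is a local field, the $K$-points of a smooth irreducible variety are Zariski dense whenever they exist. In that case the existence of a $K$-point on $Z$, of a $K$-point on $V$, and of a pure line over $K$ are all equivalent.

**Lemma 2.3.1.** *Let $K=\mathbb Q_v$ for a prime $v$. Then $Z(K)\ne\emptyset$ in each of the following cases: (a) $C(K)\neq\emptyset$; (b) $M$ is not a field; (c) $v\ne3$.*

**Proof.** (a) The set $C(K)$ is infinite, so it contains a point $[x]$ with $x$ invertible. Take $\lambda=\mu=\alpha x^3$.

(b) Write $M=K\times M'$ and $\alpha=(\alpha_1,\alpha')$. Fix an invertible $\eta\in M'$ of trace zero. The set $(\alpha'\eta)^{-1}M'^{*3}$ is open, so it contains an element $\mu'$ of nonzero trace. Put $\mu_1=-\operatorname{Tr}\mu'$ and $\mu=(\mu_1,\mu')$. Choose $\epsilon\in(\alpha_1\mu_1)^{-1}K^{*3}$ so small that $(\eta-\epsilon/2)/\eta$ is a cube. Then $\lambda=(\epsilon,\eta-\epsilon/2)$ has trace zero, and $\alpha\lambda\mu$ is a cube.

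(c) By (b) we may assume that $M$ is a field. If it is unramified, we can scale $\alpha$ to be a unit. Then $C$ has good reduction, so it has a $K$-point and (a) applies. If $M$ is ramified, it has a uniformizer $\pi$ with $\pi^3\in K$, and $M^*/K^*M^{*3}$ is generated by $\pi$. Both $\pi$ and $\pi^2$ have trace zero, and their products $\pi^2,\pi^3,\pi^4$ represent all three classes. $\square$

## 3 Rational points

### 3.1 Descent on the fibres

We use the following two results.

**Theorem 3.1.1** ([OA]; see [CS], Theorem 1.2). *Let $E$ be an elliptic curve over $\mathbb Q$ whose $3^\infty$-Selmer group has corank at most $1$. Then the Tate–Shafarevich group of $E$ is finite.*

**Theorem 3.1.2** ([HM]). *Let $f_0\in\mathbb Z[X,Y]$ be a cubic form that is irreducible over $\mathbb Q$. Let $a,b$ be integers and $d,\gamma$ positive integers such that $f=\gamma^{-1}f_0(a+dX,b+dY)$ has integer coefficients. If no prime divides all values of $f$ on $\mathbb Z^2$, then infinitely many primes are values of $f$.*

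**Convention.** In Sections 3.1 and 3.2, and in Proposition 3.3.1, we assume the following.

- $M$ is a cubic number field with ring of integers $\mathcal O$ and discriminant $\Delta$.
- Neither $\Delta$ nor $-3\Delta$ is a square, and $N(\alpha)$ is not a cube.
- $Z(\mathbb Q_3)\ne\emptyset$.

Let $S$ consist of the primes dividing $6\Delta$ and the primes above which $\alpha$ is not a unit. For each $v\in S$ we fix an invertible $\lambda_v\in M_0\otimes\mathbb Q_v$ such that $C_{1/(\alpha\lambda_v)}$ has a $\mathbb Q_v$-point. This is possible by Lemma 2.3.1 and the assumption at $3$.

For a prime $v$ and an invertible $\beta\in M\otimes\mathbb Q_v$, let
$$L_v(\beta)\subset H^1(\mathbb Q_v,W),\qquad L'_v(\beta)\subset H^1(\mathbb Q_v,W')$$
be the images of $E'_\beta(\mathbb Q_v)/\phi E_\beta(\mathbb Q_v)$ and $E_\beta(\mathbb Q_v)/\hat\phi E'_\beta(\mathbb Q_v)$. The kernels of the isogenies are identified with $W$ and $W'$ uniquely up to sign, so these subgroups are well defined. They annihilate each other under the local Tate pairing. At a prime $v\neq3$ of good reduction they are the unramified subgroups (see [Mi], Chapter I). The real place contributes nothing, because $W$ and $W'$ have odd order.

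**Definition 3.1.3.** A prime $q\notin S$ has *type A*, *type B* or *type O* if the pair of Legendre symbols $\big((\tfrac{-3\Delta}q),(\tfrac\Delta q)\big)$ equals $(1,-1)$, $(-1,1)$ or $(-1,-1)$ respectively.

**Lemma 3.1.4.** *The groups $H^1(\mathbb Q_q,W)$ and $H^1(\mathbb Q_q,W')$ are trivial if $q$ has type O, and have order $3$ if $q$ has type A or B. Suppose that $\operatorname{ord}_qN(\beta)$ is not divisible by $3$. If $q$ has type A, then $L_q(\beta)=0$ and $L'_q(\beta)=H^1(\mathbb Q_q,W')$. If $q$ has type B, then $L_q(\beta)=H^1(\mathbb Q_q,W)$ and $L'_q(\beta)=0$.*

**Proof.** By local duality and the Euler characteristic formula, both groups have order $\#W(\mathbb Q_q)\cdot\#W'(\mathbb Q_q)$. This gives the first statement.

Under the hypothesis on $\beta$, the curve $E_\beta$ is a ramified cubic twist of a curve with good reduction. So inertia acts on its $3$-power torsion through an automorphism of order $3$, whose group of fixed points is $W$. Hence the pro-$3$ completion of $E_\beta(\mathbb Q_q)$ is $W(\mathbb Q_q)$. In the same way the pro-$3$ completion of $E'_\beta(\mathbb Q_q)$ is $W'(\mathbb Q_q)$. As $\phi$ kills $W$ and $\hat\phi$ kills $W'$, we find $L_q(\beta)\cong W'(\mathbb Q_q)$ and $L'_q(\beta)\cong W(\mathbb Q_q)$. $\square$

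Let $A$ and $B$ be finite sets of primes of types A and B respectively. We define finite groups $\operatorname{Sel}(A,B)\subset H^1(\mathbb Q,W)$ and $\operatorname{Sel}'(A,B)\subset H^1(\mathbb Q,W')$ by the following local conditions.

| | $v\in S$ | $v\in A$ | $v\in B$ | other $v$ |
|---|---|---|---|---|
| $\operatorname{Sel}(A,B)$ | $L_v(1/(\alpha\lambda_v))$ | trivial | no condition | unramified |
| $\operatorname{Sel}'(A,B)$ | $L'_v(1/(\alpha\lambda_v))$ | no condition | trivial | unramified |

We will first choose $A$ and $B$ so that these groups are small, and then realize them as the isogeny Selmer groups of a fibre.

### 3.2 The auxiliary primes

A prime $\mathfrak q$ of $M$ of degree one above $q\notin S$ gives a decomposition $M\otimes\mathbb Q_q=\mathbb Q_q\times M'$, with $M'$ unramified. We write $x=(x_1,x')$ accordingly.

**Definition 3.2.1.** The prime $\mathfrak q$ is *admissible* if $C_\alpha$ has a $\mathbb Q_q$-rational flex on the line $x_1=0$.

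These flexes are the zeros of the binary cubic $\operatorname{Tr}(\alpha'x'^3)$, whose discriminant is a unit in the square class of $-3\Delta$. A binary cubic over $\mathbb Z_q$ whose discriminant is a nonsquare unit has a zero. So $\mathfrak q$ is automatically admissible if $q$ has type B or O.

**Lemma 3.2.2.** *Let $\mathfrak q$ be admissible. Let $\lambda=(\lambda_1,\lambda')$ have trace zero, with $\operatorname{ord}_q\lambda_1=1$ and $\lambda'$ a unit. Then $C_{1/(\alpha\lambda)}$ has a $\mathbb Q_q$-point.*

**Proof.** Let $x'\neq0$ satisfy $\operatorname{Tr}(\alpha'x'^3)=0$. The two conjugates of $x'$ have the same valuation, so we may take $x'$ to be a unit. Modulo $q$, both $\alpha'x'^3$ and $\lambda'$ lie on the line of elements of trace zero. Hence $\alpha'x'^3\equiv c\lambda'$ for some $c\in\mathbb Z_q^*$.

For $y'=\lambda'/x'$ we get $y'^3/(\alpha'\lambda')\equiv\lambda'/c$, which has trace zero modulo $q$. The binary cubic $\operatorname{Tr}(y'^3/(\alpha'\lambda'))$ has unit discriminant, so this zero lifts by Hensel's lemma. It gives a point of $C_{1/(\alpha\lambda)}$ with first coordinate $0$. $\square$

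The next lemma is the only place where we need that $N(\alpha)$ is not a cube.

**Lemma 3.2.3.** *Let $s\in H^1(\mathbb Q,W)$ be nonzero. There are infinitely many primes $q$ of type A that lie below an admissible prime and satisfy $s_q\neq0$.*

**Proof.** Embed $M$ in $\bar{\mathbb Q}$ by $x\mapsto x_1$. Put $K_1=M(\sqrt{-3\Delta})$ and $\Omega=K_1(\sqrt\Delta)$. Then $\Omega/\mathbb Q$ is Galois with group $S_3\times\mathbb Z/2$, and its cubic subfields are the conjugates of $M$. In particular they all have discriminant $\Delta$.

The module $W$ is constant over $K_1$, so $s$ restricts to a homomorphism $G_{K_1}\to W$. The group $G_{K_1}$ acts on the three flexes on the line $x_1=0$ through a second homomorphism $c\colon G_{K_1}\to W$. We claim that $s$ is not a multiple of $c$.

First, $s$ does not vanish on $G_\Omega$. Otherwise $\Omega$ would contain the cubic field corresponding to $s$, which has discriminant $-3\Delta$ modulo squares.

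Next suppose that $s=\pm c$ on $G_\Omega$. There $c$ is the Kummer character of $\alpha_2/\alpha_3$. An element of order $3$ in $\operatorname{Gal}(\Omega/\mathbb Q)$ acts trivially on $W$ and on $\mu_3$. It fixes the restriction of $s$, since $s$ is defined over $\mathbb Q$. Therefore $\alpha_2/\alpha_3$ and $\alpha_3/\alpha_1$ agree modulo $\Omega^{*3}$, which means that $N(\alpha)$ is a cube in $\Omega$. Then $\Omega$ contains the cubic field $\mathbb Q(N(\alpha)^{1/3})$, of discriminant $-3$ modulo squares. This contradiction proves the claim.

By the claim, and because $[\Omega:K_1]=2$ is prime to $3$, there is a $g\in G_{K_1}$ with
$$c(g)=0,\qquad s(g)\ne0,\qquad g(\sqrt\Delta)=-\sqrt\Delta .$$
Apply Chebotarev's theorem to $g$, in a finite Galois extension of $\mathbb Q$ that contains $\Omega$ and over which $s$ and $c$ vanish. For the resulting primes $q$ the field $K_1$ embeds in $\mathbb Q_q$, while $\Delta$ is not a square there, so $q$ has type A. This embedding defines a prime of $M$ of degree one, which is admissible because $c(g)=0$. Finally $s_q\ne0$ because $s(g)\neq0$. $\square$

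**Lemma 3.2.4.** *Suppose that $t\in H^1(\mathbb Q,W')$ is not a multiple of $\tau$. There are infinitely many primes $q$ of type B that lie below an admissible prime and satisfy $t_q\ne0$.*

**Proof.** Restriction to $\mathbb Q(\sqrt\Delta)$ is injective on $H^1(\mathbb Q,W')$, so $t$ and $\tau$ become independent homomorphisms to $W'$. This quadratic field does not contain $\omega$. So its absolute Galois group contains an element $g$ with $\tau(g)=0$, $t(g)\ne0$ and $g(\omega)\ne\omega$. The primes with Frobenius $g$ have type B, split completely in $M$, and satisfy $t_q\ne0$. $\square$

**Proposition 3.2.5.** *There are finite sets $A$ and $B$ of primes of types A and B, all lying below admissible primes, such that $\operatorname{Sel}(A,B)=0$ and $\operatorname{Sel}'(A,B)\subset\langle\tau\rangle$.*

**Proof.** For each nonzero $s\in\operatorname{Sel}(\emptyset,\emptyset)$ choose a prime as in Lemma 3.2.3, and let $A$ be the set of these primes. Then $\operatorname{Sel}(A,\emptyset)=0$.

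Put $T_0=\operatorname{Sel}'(A,\emptyset)$. As long as $T_i\not\subset\langle\tau\rangle$, apply Lemma 3.2.4 to an element of $T_i\setminus\langle\tau\rangle$ to obtain a prime $q_{i+1}$. Let $T_{i+1}$ be the kernel of $T_i\to H^1(\mathbb Q_{q_{i+1}},W')$. The process stops, and we let $B$ be the set of primes chosen. Then $\operatorname{Sel}'(A,B)\subset\langle\tau\rangle$. At each step the dimension drops by exactly one, so the map
$$T_0\longrightarrow\bigoplus_{q\in B}H^1(\mathbb Q_q,W')\tag{1}$$
is surjective.

It remains to show that $\operatorname{Sel}(A,B)$ is still zero. Take $s\in\operatorname{Sel}(A,B)$ and $t\in T_0$. The local pairing $\langle s_v,t_v\rangle$ vanishes for all $v\notin B$, so global reciprocity gives $\sum_{q\in B}\langle s_q,t_q\rangle=0$. By the surjectivity of (1) and local duality, $s_q=0$ for all $q\in B$. Hence $s\in\operatorname{Sel}(A,\emptyset)=0$. $\square$

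### 3.3 Proof of the main theorem

**Proposition 3.3.1.** *For infinitely many primes $p$ there is a $\lambda\in M_0$ with $\operatorname{ord}_pN(\lambda)=1$ such that $C_{1/(\alpha\lambda)}(\mathbb Q)$ is infinite.*

**Proof.** Take $A$ and $B$ from Proposition 3.2.5. Put $\Sigma=S\cup A\cup B$ and $\Lambda=\mathcal O\cap M_0$. The norm is an irreducible cubic form on $\Lambda\cong\mathbb Z^2$, since $M$ is a field.

We first fix the local data. For $v\in S$, scale $\lambda_v$ to be a primitive vector of $\Lambda\otimes\mathbb Z_v$. For $q\in A\cup B$, use the decomposition given by an admissible prime and put $\lambda_q=(q,\lambda')$, where $\lambda'$ is a unit of trace $-q$. Set
$$\gamma=\prod_{v\in\Sigma}v^{\operatorname{ord}_vN(\lambda_v)} .$$
As $\Delta$ and $-3\Delta$ are independent modulo squares, there is a prime $p_0$ of type O. Multiplying $\lambda_v$ by $z\in\mathbb Z_v^*$ leaves the curve $C_{1/(\alpha\lambda_v)}$ unchanged and multiplies $N(\lambda_v)$ by $z^3$. We can therefore arrange that $N(\lambda_v)/(\gamma p_0)$ is a square in $\mathbb Z_v^*$ for every $v\in S$.

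Let $d$ be a large power of $\prod_{v\in\Sigma}v$. Choose $\lambda_0\in\Lambda$ congruent to $\lambda_v$ modulo $d(\Lambda\otimes\mathbb Z_v)$ for all $v\in\Sigma$. On the coset $\lambda_0+d\Lambda$ the function $N(\lambda)/\gamma$ is a polynomial with integer coefficients, and its values are prime to $\Sigma$.

For a prime $\ell\notin\Sigma$ the coset maps onto $\Lambda/\ell\Lambda$. Over $\bar{\mathbb F}_\ell$ the norm on this plane is a product of three nonzero linear forms, so it vanishes at no more than three of the $\ell+1\geq6$ points of $\mathbb P^1(\mathbb F_\ell)$. Thus no prime divides all the values. By Theorem 3.1.2 there are infinitely many primes $p\notin\Sigma$ of the form $N(\lambda)/\gamma$ with $\lambda\in\lambda_0+d\Lambda$.

Fix such a pair $p,\lambda$ and put $\beta=1/(\alpha\lambda)$. If $d$ is large enough, the following statements hold.

1. For $v\in S$ the quotient $\lambda/\lambda_v$ is a cube in $M\otimes\mathbb Q_v$. So $C_\beta\cong C_{1/(\alpha\lambda_v)}$ over $\mathbb Q_v$.
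2. For $v\in S$ the quotient $p/p_0$ is a square in $\mathbb Z_v^*$. The quadratic characters that define the types have conductors supported in $S$, so $p$ has type O.
3. For $q\in A\cup B\cup\{p\}$, the element $\lambda$ has valuation $1$ at one admissible prime above $q$ and is a unit at the others. For $q=p$ this follows from $\operatorname{ord}_pN(\lambda)=1$ and statement 2.
4. At all remaining primes $\beta$ is a unit and $C_\beta$ has good reduction.

By these statements and Lemma 3.2.2, the curve $C_\beta$ has points over every $\mathbb Q_v$. It has real points because its degree is odd. So $\xi_\beta$ lies in the $3$-Selmer group of $E_\beta$, and it is nonzero because it maps to $\pm\tau\neq0$.

By Lemma 3.1.4, the Selmer groups of $\phi$ and $\hat\phi$ are $\operatorname{Sel}(A,B)$ and $\operatorname{Sel}'(A,B)$. The prime $p$ has no effect here, since both local cohomology groups vanish at $p$. The exact sequence
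$$\operatorname{Sel}^{\phi}(E_\beta)\longrightarrow\operatorname{Sel}^{(3)}(E_\beta)\longrightarrow\operatorname{Sel}^{\hat\phi}(E'_\beta)$$
now shows that $\operatorname{Sel}^{(3)}(E_\beta)$ has order $3$.

By Theorem 3.1.1 the Tate–Shafarevich group of $E_\beta$ is finite. The Cassels–Tate pairing then shows that its $3$-torsion subgroup has square order. This subgroup is a quotient of $\operatorname{Sel}^{(3)}(E_\beta)$, so it is trivial. Hence $C_\beta\cong E_\beta$, and $E_\beta(\mathbb Q)/3E_\beta(\mathbb Q)$ has order $3$. Neither $W$ nor $W'$ has a nonzero rational point, so $E_\beta(\mathbb Q)[3]=0$. We conclude that $E_\beta(\mathbb Q)$ has rank $1$. $\square$

We can now prove Theorem 1.0.1, in the following slightly stronger form.

**Theorem 3.3.2.** *Let $C$ and $k$ satisfy the hypotheses of Theorem 1.0.1. Then the pure lines over $\mathbb Q$ give points of $C$ over infinitely many pure cubic fields. If the Hessian of $C$ is irreducible over $\mathbb Q$, then $V(\mathbb Q)$ is Zariski dense in $V$.*

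**Proof.** Write $C=C_\alpha$ as in Lemma 2.1.1. The Hessian is irreducible exactly when $M$ is a field.

Suppose first that $M$ is not a field. Then $C$ has an equation $az^3+f(x,y)=0$, with $f$ a separable binary cubic. The line through $[0:0:1]$ and a rational point $[x:y:0]$ with $f(x,y)\ne0$ is pure, and gives the field $\mathbb Q(\sqrt[3]{f(x,y)/a})$. Infinitely many primes divide some value of $f$ exactly once, so infinitely many fields occur.

Now suppose that $M$ is a field. By Lemma 2.1.2 we have $k\equiv-3\Delta$ modulo squares and $4k\equiv N(\alpha)^2$ modulo cubes. By Section 2.3, either hypothesis at $3$ gives $Z(\mathbb Q_3)\neq\emptyset$. So the convention of Section 3.1 is satisfied.

The class of $N(\lambda)$ modulo cubes depends only on $[\lambda]$. Proposition 3.3.1 therefore gives infinitely many fibres of $Z$ with infinitely many rational points each. So the rational points are Zariski dense in $Z$, and hence in $V$. By Proposition 2.2.2, the fibre above $[\lambda]$ gives pure lines meeting $C$ in points over $\mathbb Q\big((N(\alpha)N(\lambda)^2)^{1/3}\big)$. For large $p$ this is a cubic field ramified at $p$, so again infinitely many fields occur. $\square$

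### 3.4 An explicit family

We identify $\mathbb A^2(\mathbb Q)$ with $\mathbb Q(\sqrt5)$ by writing $e=a+b\sqrt5$, and we denote conjugation by a bar. Put
$$s=-\frac{3+e\bar e(e+\bar e)}{(e+\bar e)^2-e\bar e},\qquad z=s+e,\qquad n=z\bar z,$$
$$f_e(X)=(X-s)^3-3n(X-s)-n(z+\bar z).$$
The coefficients of $f_e$ lie in $\mathbb Q(a,b)$. Expanding gives
$$f_e(0)=3,\qquad \operatorname{disc}f_e=-27n^2(z-\bar z)^2=-15(6nb)^2. \tag{2}$$
Let $M$ be the algebra defined by $f_e$, and let $\alpha$ be the class of $X$. Over a suitable dense open subset $U\subset\mathbb A^2$, on which $f_e$ is defined and separable, the surfaces of pure lines of the curves $C_\alpha$ form a smooth projective family $\mathcal V\to U$. Theorem 1.0.2 follows from the next two propositions.

**Proposition 3.4.1.** *Every fibre of $\mathcal V$ above $U(\mathbb Q)$ has a rational point.*

**Proof.** By (2) we have $N(\alpha)=-3$ and $\Delta\equiv-15$ modulo squares. So the conditions on $k$ in Theorem 1.0.1 hold, and it suffices to verify the condition at $3$. By Lemma 2.3.1(b) we may assume that $M_3=M\otimes\mathbb Q_3$ is a field.

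Neither $-15$ nor $5$ is a square in $\mathbb Q_3$. The Euler characteristic formula then shows that $H^1(\mathbb Q_3,W')$ has order $3$, so $\mathbb Q_3$ has only one cubic extension of discriminant $-15$. The Eisenstein polynomial $X^3-3X+3$ has discriminant $-135$. Hence it has a root $\theta\in M_3$, with $\operatorname{Tr}\theta=0$ and $N(\theta)=-3$.

The group $M_3^*/M_3^{*3}$ has order $81$. The group $\mathbb Q_3^*/\mathbb Q_3^{*3}$, of order $9$, injects into it, because the discriminant shows that $M_3$ is not a pure extension. The norm map
$$M_3^*/\mathbb Q_3^*M_3^{*3}\longrightarrow\mathbb Q_3^*/\mathbb Q_3^{*3}$$
is surjective by local class field theory, since $M_3/\mathbb Q_3$ is not abelian. Both sides have order $9$, so it is bijective. From $N(\alpha)=N(\theta)$ we deduce that $\alpha x^3\in\mathbb Q_3^*\theta$ for some $x\in M_3^*$. Then $[x]$ is a $\mathbb Q_3$-point of $C_\alpha$. $\square$

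**Proposition 3.4.2.** *The family $\mathcal V_{\mathbb C}\to U_{\mathbb C}$ has no pseudo-section.*

**Proof.** We work over $\mathbb C$, and use the standard relation between points on a twist and equivariant maps. Write $z=r_1^2/r_2$ and $\bar z=r_2^2/r_1$. The roots of $f_e$ are then $\theta_i=s+\omega^ir_1+\omega^{-i}r_2$. This identifies $U$ birationally with the quotient of the surface $\theta_1\theta_2\theta_3=-3$ by cyclic permutation.

Let $T$ be the rational surface $t_1t_2t_3=-\sqrt[3]3$, and put $\theta_i=t_i^3$. Then $U$ is birational to $T/G$, where $G$ is the group of order $27$ generated by the cyclic permutation and $\operatorname{diag}(1,\omega,\omega^2)$. Over $T$, the coordinates $t_ix_i$ turn $C_\alpha$ into the Fermat cubic. So $\mathcal V$ is birational to $(T\times V_1)/G$, where $V_1$ is the K3 surface of the Fermat cubic.

The non-scalar elements of $G$ have no fixed points on the Fermat cubic, so $G$ acts on it through the group $H\cong(\mathbb Z/3)^2$ of translations by $3$-torsion points. Translations preserve the $2$-form on the square of the curve. Hence $H$ acts faithfully and symplectically on $V_1$.

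Suppose that there is a pseudo-section, and pull it back to $T\times V_1$. We obtain a $G$-stable variety with rationally connected general fibre over the rational surface $T$. This variety is rationally connected by [GHS]. The closure $\Gamma$ of its image in $V_1$ is therefore rationally connected and $H$-stable. As $V_1$ is a K3 surface, $\Gamma$ is a point or a rational curve.

A finite group of symplectic automorphisms that fixes a point embeds in $\operatorname{SL}_2(\mathbb C)$, through its action on the tangent plane. The group $H$ does not embed in $\operatorname{SL}_2(\mathbb C)$, so $\Gamma$ is not a point. It does not embed in $\operatorname{PGL}_2(\mathbb C)$ either, so if $\Gamma$ is a rational curve, some nontrivial element of $H$ fixes $\Gamma$ pointwise. At a smooth point of $\Gamma$ this element acts on the tangent plane with finite order, determinant $1$ and an eigenvalue $1$. So it acts trivially there, which is a contradiction. $\square$
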